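\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,alltt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\U{\mathcal{U}}
\newcommand\Ht{\mathbb{O}}
\newcommand\Tree{\mathsf{Tree}}
\newcommand\Tm{\mathsf{Tm}}
\newcommand\var{\mathsf{var}}
\newcommand\val{\mathsf{val}}
\newcommand\con{\mathsf{con}}
\newcommand\call{\mathsf{call}}
\newcommand\inn{\mathsf{in}}
\newcommand\out{\mathsf{out}}
\newcommand\dem{\mathsf{dem}}
\newcommand\run{\mathsf{run}}
\newcommand\cut{\mathsf{cut}}
\newcommand\id{\mathsf{id}}
\newcommand\dn{{\downarrow}}
\newcommand\Sem[1]{\llbracket#1\rrbracket}

\title{The Size-Change Principle for Mixed Inductive and Coinductive Types
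Is Admissible in Dependent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a size-change totality checker for dependent type theory with nested
inductive and coinductive types, and show that it need not be trusted. Every
definition it accepts has a unique solution, which can be built and proved
correct by ordinary induction and coinduction in Martin-L\"of type theory with
function extensionality. Types may be indexed, may have functions as fields,
and may alternate least and greatest fixed points any number of times.
Recursive calls may be nested, and a guarded call may be passed to other
recursive functions, as with sized types. The proof is constructive and
predicative, and does not use uniqueness of identity proofs.
\end{abstract}

\section{Introduction}

A proof assistant based on type theory can admit a recursive definition in two
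ways. It can ask the user to write it with the eliminators of the theory, which
is safe and often painful. Or it can take a list of equations and run a checker
on them, as Agda does. The second way turns the checker into an axiom scheme:
each accepted list of equations has a solution. We would like to know that this
scheme is consistent and, better, that it proves nothing new.

The question is delicate when inductive and coinductive types are nested. A
definition can then terminate, be productive, and still inhabit an empty
type~\cite{AD}. Hyvernat~\cite{HyvT,HyvS} gave a checker for this situation in
a first-order language of the ML family. He reads types as parity games and
uses the size-change principle~\cite{LJB} to check that a definition is a
winning strategy. He leaves open the extension to higher-order and dependent
types, which a checker for Agda would need. His checker also treats functions
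as black boxes, so a recursive call loses its guard when it is passed to one of
them.

This paper lifts these restrictions and strengthens the conclusion from
soundness in a model to definability in the theory itself. Informally, the
result (Theorem~\ref{thm:main}) is the following.
\begin{quote}\it
If a dependently typed definition over nested inductive and coinductive types
passes the size-change test, then type theory proves that its equations have
exactly one solution.
\end{quote}
The classical argument starts from a partial function, supposes that it is not
total, and applies Ramsey's theorem to an infinite sequence of calls. Here there
is no partial function to start from, since the type of one call may depend on
the result of another. There is no default value to iterate from either, since
the result type may be empty. We therefore run the definition on suspended
computations, and treat sizes as predicates on those computations. Sizes never
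occur in the types of the functions being defined, and no coherence between
approximations has to be proved.

\subsection{The language}

\subsubsection*{Examples}

We write examples in a syntax close to Hyvernat's \texttt{chariot}, with
\texttt{a :: x} for the stream with head~\texttt{a} and tail~\texttt{x}. The
formal notion of definition is given in Section~\ref{sub:defs}. In the first
example, the recursive calls of \texttt{fib} go through two other functions.
{\small\begin{alltt}
  val tail (a :: x)         = x
  val add (a :: x) (b :: y) = (a + b) :: add x y
  val fib                   = 0 :: 1 :: add fib (tail fib)
\end{alltt}}\noindent
The second example is dependently typed. The family \texttt{often(s)}, a
greatest fixed point around a least one, says that infinitely many elements of
the stream~\texttt{s} are \texttt{good}.
{\small\begin{alltt}
  codata often(s) where Next  : often(s) -> soon(s)
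  data   soon(s)  where Now   : good(s.Head) -> often(s.Tail) -> soon(s)
                      | Later : soon(s.Tail) -> soon(s)

  val filter : (s : stream(A)) -> soon(s) -> stream((a : A) * good(a))
    | filter s (Now g o) = (s.Head, g) :: filter s.Tail o.Next
    | filter s (Later e) = filter s.Tail e
\end{alltt}}\noindent
The third uses infinite trees in which each node has a finite list of children.
The function \texttt{incs} is defined by induction on a list, and it is applied
to lists whose elements are still being defined.
{\small\begin{alltt}
  val inc (Node n l)  = Node (n + 1) (incs l)
  and incs Nil        = Nil
    | incs (Cons x l) = Cons (inc x) (incs l)
  val big             = Node 0 (Cons (inc big) (Cons big Nil))
\end{alltt}}\noindent
All three are accepted. The first and third are rejected by syntactic
guardedness and by the checker of~\cite{HyvS}.

\subsubsection*{Restrictions}

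The results do not cover everything that Agda accepts.
\begin{itemize}
\item Types are nested fixed points of indexed containers. Other types may be
used freely as arguments or results, but their constructors do not count as
guards.
\item The type of a function may not mention a function of the same mutual
block, and the equations of a block are not available while it is typed.
\item A recursive call can influence a type in two ways only: through its
complete value, or through constructors that have already been inspected.
\end{itemize}

\subsubsection*{Ambient theory}

We work informally in intensional Martin-L\"of type theory with a hierarchy of
universes, inductive families, final coalgebras of indexed containers (indexed
M-types), and function extensionality. Indexed M-types can themselves be
constructed from natural numbers~\cite{ACS}. We use no excluded middle,
impredicativity, truncation, univalence or uniqueness of identity proofs.
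``There is'' means~$\Sigma$, a relation is a family of types, and equality is
the identity type. We fix a universe~$\U$, call its elements \emph{small}, and
write~$\U'$ for the next one.

An element is \emph{accessible} for a relation if all its predecessors are.
Accessibility is a proposition~\cite[Section~10.3]{HoTT}. A relation is
\emph{well-founded} if all elements are accessible, and it then supports
induction and recursion. Well-foundedness is preserved by inverse images, by
transitive closure, by adding a top element, and by finite products in which one
coordinate decreases at a time.

\subsection{Recap of previous work}

The priorities we use and the idea of collapsing weights are
Hyvernat's~\cite{HyvT,HyvS}. He proves, classically, that the total values of a
nested type are the winning strategies of its parity game.
Proposition~\ref{prop:nested} is a constructive and dependent form of that
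result, stated with containers~\cite{AAG,AGHMM}.

Size-change recursion has been proved normalizing in dependent type theories
without coinduction~\cite{Wah,BGH}. Sized types~\cite{HPS} handle nested fixed
points and auxiliary functions in polymorphic calculi~\cite{AP,LR}, and streams
in the calculus of constructions~\cite{Sac}. These works extend the type system
and justify the extension by an external model. Our sizing rules are adapted
from theirs.

Several results go further and eliminate a form of recursion. Size-change
termination can be reduced constructively to well-founded
recursion~\cite{VCW,BS}, and Grotenhuis and Otten~\cite{GO} translate abstract
cyclic proofs into inductive ones. Curzi and Das~\cite{CD} show that circular
and finitary propositional proofs with fixed points represent the same numerical
functions. The closest result is due to Blanchette et al.~\cite{Friends}. They
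reduce corecursion through ``friendly'' functions, mixed with terminating
recursion, to primitive corecursion. They work in classical higher-order logic,
with simple types, and a friendly function may consume at most one constructor
before producing one. We know of no earlier elimination theorem that covers
dependent types, arbitrary alternation and calls passed to other functions
together.

Some ingredients of the proof are borrowed. Evaluating a small language of terms
to head form is Danielsson's way of getting around the productivity
checker~\cite{Dan}. The proof of Lemma~\ref{lem:comp} follows the usual argument
for generalised coinduction~\cite{Bar}. Our budgets are parity progress
measures~\cite{Jur} for the opponent, and our heights are the plump ordinals
of~\cite{Tay}.

\subsection{Plan of the Paper}

Section~\ref{sec:games} defines nested types as winning strategies and attaches
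heights to their elements. Section~\ref{sec:defs} introduces recursive
definitions and says when one is \emph{sized} by a relation between calls.
Section~\ref{sec:solve}, the core of the paper, solves every definition that is
sized by a well-founded relation. Section~\ref{sec:scp} shows that the
size-change test yields such a relation, and returns to the examples.
Appendix~\ref{app:nested} checks that our types have the expected universal
properties.

\section{Dependent Types as Parity Games}\label{sec:games}

\subsection{Winning Strategies}

\begin{defi}
A \emph{game} consists of a small type $I$ of \emph{positions} and, for each
$i:I$,
\begin{itemize}
\item a \emph{priority} $p(i)\in\{0,\dots,d\}$, where $d$ is fixed,
\item a small type $S(i)$ of \emph{shapes},
\item for each $s:S(i)$, a family $P(i,s):I\to\U$ of \emph{branches}.
\end{itemize}
An element of $P(i,s)(j)$ is a branch leading to position~$j$. For families
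$X,Y:I\to\U$, we write $X\to Y$ for $\prod_i (X(i)\to Y(i))$ and leave positions
implicit. We put
\[
 F(X)(i)=\sum_{s:S(i)}\big(P(i,s)\to X\big).
\]
\end{defi}

A position is a type together with its indices. Its shapes are the constructors
with their non-recursive arguments, and its branches are the recursive
arguments. A field of type $\N\to\mathtt{tree}$ gives $\N$ branches. Inductive
types get odd priorities, coinductive types get even ones, and an outer fixed
point gets a greater priority than an inner one. An arbitrary small type is
represented by a position that has this type as its shapes and has no branches.
Results may therefore have any type, including a universe, provided $\U$ is
large enough.

A \emph{coalgebra} is a small family $X$ with a map $X\to F(X)$. If $x:X(i)$ is
sent to $(s,k)$, we say that $x$ \emph{unfolds} to $(s,k)$. A \emph{morphism}
is a map $h$ such that $h(x)$ unfolds to $(s,h\circ k)$ whenever $x$ unfolds to
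$(s,k)$. Each coalgebra is a graph, with an edge of priority $p(i)$ from $x$ to
$k(b)$ for each branch~$b$.

\begin{defi}
Consider a graph whose edges carry priorities, and let $q$ be an odd priority.
We write $y\prec_q x$ if there is a path from $x$ to $y$ whose last edge has
priority $q$ and whose other edges have priority less than~$q$. The graph is
\emph{winning} if all the relations $\prec_q$ are well-founded.
\end{defi}

Classically, this says that the greatest priority occurring infinitely often on
an infinite path is always even.

Let $\Tree$ be the final coalgebra. We define $T(i)$ as the type of those
elements of $\Tree(i)$ from which every reachable vertex is accessible for every
$\prec_q$. Elements of $T$ are called \emph{values}.

\begin{lem}\label{lem:T}\leavevmode
\begin{enumerate}
\item $T$ is a winning coalgebra, and its structure map $\out:T\to F(T)$ has an
inverse~$\inn$.
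\item Any two morphisms from a coalgebra to $T$ are equal.
\item Every winning coalgebra has a morphism to $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Being a value is a proposition, so $T\to\Tree$ is an embedding. The children of
a value are values. Conversely, suppose that the children of a tree are values.
Then every vertex reached by a non-empty path is accessible. This includes the
$\prec_q$-predecessors of the root, so the root is accessible too. The
equivalence $\Tree\simeq F(\Tree)$ thus restricts to $T\simeq F(T)$. Paths in
$T$ are sent to paths in $\Tree$, so $T$ is winning.

Two morphisms to $T$ become equal after composition with the embedding, which
gives~(2). For~(3), let $h:X\to\Tree$ be the morphism given by finality. Every
edge leaving $h(x)$ is the image of an edge leaving~$x$. Hence $h$ preserves
accessibility, and every vertex reachable from $h(x)$ is in the image of~$h$.
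So $h$ takes its values in~$T$.
\end{proof}

The following proposition shows that $T$ is the intended type. It is proved in
Appendix~\ref{app:nested} and is not used elsewhere.

\begin{prop}\label{prop:nested}
$T$ is the nested fixed point
$\eta_d X_d\dots\eta_0 X_0.\;\lambda i.\,F(X_{p(i)})(i)$, where $\eta_k$ is an
initial algebra for odd $k$ and a final coalgebra for even~$k$.
\end{prop}

\subsection{Heights}

Let $\Ht:\U'$ be the type of well-founded trees in which the children of each
node are indexed by a small type. Its elements are called \emph{heights}. By
recursion, we put $\alpha\le\beta$ if every child of $\alpha$ is $\le$ some
child of~$\beta$. We write $\alpha+1$ for the tree whose only child is $\alpha$,
and $\alpha<\beta$ for $\alpha+1\le\beta$. Natural numbers are seen as heights.

Direct inductions show that $\le$ is a preorder and that $\alpha\le\alpha+1$. By
definition, $\alpha\le\beta$ if and only if $\alpha+1\le\beta+1$. The relation
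$<$ is well-founded: if $\gamma<\alpha\le\beta$ then $\gamma$ is $\le$ a child
of $\beta$, so by induction on $\beta$ every $\alpha\le\beta$ is accessible.

For a negative integer $a$, we read $\alpha\le\beta+a$ as $\alpha+|a|\le\beta$.
By the remarks above, such inequalities compose by adding the integers, and they
remain true when the integer is increased.

If $x$ is a $\prec_q$-accessible vertex of a small graph, we define $h_q(x)$ as
the tree whose children are the $h_q(y)$ for $y\prec_q x$. Thus $y\prec_q x$
implies $h_q(y)<h_q(x)$.

\begin{lem}\label{lem:height}
Let $v=\inn(s,k)$ be a value at a position of priority $p$, and let $q$ be odd.
\begin{enumerate}
\item If $p<q$ then $h_q(k(b))\le h_q(v)$. If $p=q$ then $h_q(k(b))<h_q(v)$.
\item Suppose that $h_q(k(b))\le\beta$ for all $b$. Then $h_q(v)\le\beta$ if
$p\ne q$, and $h_q(v)\le\beta+1$ if $p=q$.
\end{enumerate}
\end{lem}
\begin{proof}
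If $p<q$, the $\prec_q$-predecessors of $v$ are those of its children. If
$p=q$, they are its children. If $p>q$, there are none.
\end{proof}

\section{Recursive Definitions and Their Sizes}\label{sec:defs}

\subsection{Definitions}\label{sub:defs}

We distinguish two kinds of arguments. A \emph{strict} argument is an ordinary
term of any type, on which later types may depend. A \emph{lazy} argument is a
value that can only be passed on or inspected one constructor at a time. The
arguments of \texttt{filter} are strict, and those of \texttt{add} are lazy.

\begin{defi}
A \emph{signature} consists of a family $C:I\to\U$ of \emph{calls} and, for each
call $c$, a family $L(c):I\to\U$ of \emph{lazy parameters}. An \emph{algebra}
$f$ gives, for each $c:C(i)$, a function $f(c):(L(c)\to T)\to T(i)$.
\end{defi}

A call is a function name applied to its strict arguments, and an algebra is a
candidate for all the functions of a mutual block. The family $\Tm(Y)$ of
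\emph{terms} with variables in $Y$ is generated, at position $i$, by
\[
 \var\,y\qquad \val\,v\qquad \con(s,k)\qquad \call(c,\theta)
\]
where $y:Y(i)$, $v:T(i)$, $s:S(i)$, $k:P(i,s)\to\Tm(Y)$, $c:C(i)$ and
$\theta:L(c)\to\Tm(Y)$. We write $M[\theta]$ for substitution. Given an algebra
$f$ and $\rho:Y\to T$, the value $\Sem{M}_f\rho$ is obtained by reading $\var$
as $\rho$, $\val$ as the identity, $\con$ as $\inn$ and $\call$ as~$f$. The
usual substitution laws hold, by induction on terms.

\begin{defi}\label{def:def}
A \emph{definition} gives each call $c:C(i)$ a \emph{body} of one of the
following forms. A \emph{solution} is an algebra $f$ that satisfies the
corresponding equation for all $c$ and all $\rho:L(c)\to T$.
\begin{itemize}
\item[(a)] A term $M:\Tm(L(c))(i)$. The equation is
$f(c)(\rho)=\Sem M_f\rho$.
\item[(b)] A \emph{case} on a lazy parameter $x:L(c)(j)$, with a term
$N(s):\Tm(L(c)+P(j,s))(i)$ for each $s:S(j)$. The equation is
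\[
 f(c)(\rho)=\Sem{N(s)}_f(\rho,k)\qquad\text{where }\out(\rho(x))=(s,k).
\]
\item[(c)] A \emph{let}. It consists of a small family of calls $c_z:C(j_z)$
with arguments $\rho_z:L(c_z)\to T$, and a term $N(r):\Tm(L(c))(i)$ for each
$r:\prod_zT(j_z)$. The equation is
\[
 f(c)(\rho)=\Sem{N(r)}_f\rho\qquad\text{where }r(z)=f(c_z)(\rho_z).
\]
\end{itemize}
\end{defi}

The body is an arbitrary function of~$c$, so it can use dependent pattern
matching on the strict arguments and any previously defined function. Form~(c)
makes the results of recursive calls available to arbitrary terms and types. It
covers nested recursion, calls under a $\lambda$, and the use of an induction
hypothesis in a proof. A longer sequence of cases and lets is put in this form by
naming the intermediate steps.

\subsection{Depths and Demands}

Let $E$ be the set of even priorities. A \emph{depth} is a vector
$\xi\in(\Z\cup\{\infty\})^E$, and a \emph{budget} is a depth $\sigma\in\N^E$.
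Depths are ordered pointwise, and $\infty$ also denotes the greatest depth. The
depth that remains after an edge of priority $p$ is
\[
 (\xi\dn p)_e=\begin{cases}
  \xi_e&\text{if }e>p\\
  \xi_e-1&\text{if }e=p\\
  \infty&\text{if }e<p.
 \end{cases}
\]
A path with priorities $p_1,\dots,p_n$ is \emph{within} $\xi$ if none of $\xi$,
$\xi\dn p_1$, \dots, $\xi\dn p_1\cdots\dn p_n$ has a negative component. The
last case in the definition of $\dn$ is what makes the test sensitive to
nesting: a constructor cancels the benefit of all guards of lower priority.

\begin{lem}\label{lem:within}
A path is within $\xi$ if and only if it is within some budget $\sigma\le\xi$.
\end{lem}
\begin{proof}
The operations $\dn p$ are monotonic, which gives one direction. For a path of
length $n$ within $\xi$, take $\sigma_e=\min(\xi_e,n)$.
\end{proof}

A \emph{demand function} gives a depth $\dem(c,\sigma,x)$ for each call $c$,
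budget $\sigma$ and lazy parameter $x$ of~$c$. It says how much of $x$ is needed
to compute the result up to~$\sigma$.

A \emph{height vector} has one height for each odd priority. A \emph{state} is a
triple $w=(c,\sigma,\alpha)$, where $\alpha$ gives a height vector $\alpha_x$ to
each lazy parameter of~$c$. A \emph{context} $\Gamma$ gives a depth $\xi_y$ and
a height vector $\alpha_y$ to each variable~$y$. The context $\Gamma_w$ of the
state $w$ sends $x$ to $(\dem(c,\sigma,x),\alpha_x)$.

\begin{defi}\label{def:rules}
Fix a demand function and a relation $\rhd$ on states. For a state $w$, the
judgement $\Gamma\vdash_w M:\sigma$ is defined inductively. We write
$\Gamma\vdash_w M:\xi$ when it holds for every budget $\sigma\le\xi$.
\begin{itemize}
\item $\Gamma\vdash_w\var\,y:\sigma$ if $\sigma\le\xi_y$.
\item $\Gamma\vdash_w\val\,v:\sigma$ always.
\item $\Gamma\vdash_w\con(s,k):\sigma$, at a position of priority $p$, if
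$\Gamma\vdash_w k(b):\sigma\dn p$ for all~$b$.
\item $\Gamma\vdash_w\call(c',\theta):\sigma$ if
$\Gamma\vdash_w\theta(x):\dem(c',\sigma,x)$ for all $x$, and if
$w\rhd(c',\sigma,\alpha')$ for every \emph{compatible}~$\alpha'$. Compatible
means that $\alpha'_x=\alpha_y$ whenever $\theta(x)=\var\,y$.
\end{itemize}
\end{defi}

\begin{defi}\label{def:sized}
A definition is \emph{sized by} $\rhd$ if there is a demand function such that
the following holds for each state $w=(c,\sigma,\alpha)$, according to the body
of~$c$.
\begin{itemize}
\item[(a)] $\Gamma_w\vdash_w M:\sigma$.
\item[(b)] The depth $\xi=\dem(c,\sigma,x)$ has no negative component, and for
every shape $s$,
\[
 \Gamma_w,\ \big(b\mapsto(\xi\dn p,\beta_b)\big)_{b:P(j,s)}\ \vdash_w\ N(s):\sigma .
\]
Here $p=p(j)$, and $\beta$ ranges over all families of height vectors such that
$\beta_{b,q}=\alpha_{x,q}$ for $q>p$ and $\beta_{b,q}<\alpha_{x,q}$ for $q=p$.
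\item[(c)] $w\rhd(c_z,\sigma',\alpha')$ for all $z$, $\sigma'$ and $\alpha'$,
and $\Gamma_w\vdash_w N(r):\sigma$ for all~$r$.
\end{itemize}
\end{defi}

In~(c), all budgets $\sigma'$ must be allowed because the complete result is
needed. Guards are therefore of no help for such calls.

\section{Solving Sized Definitions}\label{sec:solve}

In this section we fix a definition that is sized by a well-founded
relation~$\rhd$. That is, every state is accessible when the predecessors of $w$
are the $w'$ with $w\rhd w'$.

\subsection{Evaluation}

Let $X$ be a winning coalgebra. We mostly need the empty one, but the general
case is used in Lemma~\ref{lem:comp}. The relation $t\Downarrow h$, between
$t:\Tm(X)(i)$ and $h:F(\Tm(X))(i)$, is defined inductively.
\begin{itemize}
\item $\var\,x\Downarrow(s,\var\circ k)$ if $x$ unfolds to $(s,k)$.
\item $\val\,v\Downarrow(s,\val\circ k)$ if $\out(v)=(s,k)$.
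\item $\con(s,k)\Downarrow(s,k)$.
\item $\call(c,\theta)\Downarrow h$ if, according to the body of $c$,
\begin{itemize}
\item[(a)] $M[\theta]\Downarrow h$;
\item[(b)] $\theta(x)\Downarrow(s,k)$ and $N(s)[\theta,k]\Downarrow h$;
\item[(c)] $N(r)[\theta]\Downarrow h$ for some $r$.
\end{itemize}
\end{itemize}
This relation is small, and it is non-deterministic because rule~(c) may guess
any~$r$. It makes $\Tm(X)$ a graph: there is an edge of priority $p(i)$ from $t$
to $k(b)$ whenever $t\Downarrow(s,k)$.

An \emph{oracle} $g$ consists of a type $D(c):\U'$ for each call $c:C(i)$ and,
for each $\delta:D(c)$, a function $g(c,\delta):(L(c)\to T)\to T(i)$. The
relation $\Downarrow_g$ has the same rules as $\Downarrow$, except that in~(c)
we require $r(z)=g(c_z,\delta_z)(\rho_z)$ for some $\delta_z:D(c_z)$. Every
$g$-evaluation is an evaluation.

An algebra $f$ is an oracle for which each $D(c)$ is the unit type. In that case
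evaluation is deterministic: $t\Downarrow_f h$ and $t\Downarrow_f h'$ imply
$h=h'$, by induction on the first derivation.

\begin{defi}
Fix an oracle $g$. A term $t$ \emph{has depth} $\xi$ if, for every path within
$\xi$ from $t$ to a term~$t'$,
\begin{itemize}
\item $t'$ has a $g$-evaluation,
\item if the path ends with an edge of odd priority $q$, then $t'$ is
$\prec_q$-accessible.
\end{itemize}
The term $t$ \emph{fits} $(\xi,\alpha)$ if it has depth $\xi$ and if
$h_q(t')<\alpha_q$ whenever $t'\prec_q t$ is witnessed by a path within~$\xi$.
A substitution $\theta$ fits a context if each $\theta(y)$ fits
$(\xi_y,\alpha_y)$.
\end{defi}

The oracle only occurs in the first condition. Paths and heights refer to
$\Downarrow$, so the indexing types used in $h_q$ are small even though the
oracle is large.

\begin{lem}\label{lem:depth}\leavevmode
\begin{enumerate}
\item A term has depth $\xi$ if and only if it has depth $\sigma$ for all
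budgets $\sigma\le\xi$. If it fits $(\xi,\alpha)$ and every budget $\le\xi'$ is
$\le\xi$, then it fits $(\xi',\alpha)$.
\item A term of depth $\xi$ fits $(\xi,\alpha)$ for some $\alpha$.
\item Suppose that $t$ fits $(\xi,\alpha)$, that $\xi$ has no negative
component, and that there is an edge of priority $p$ from $t$ to $t'$. Then $t'$
fits $(\xi\dn p,\beta)$ for some $\beta$ with $\beta_q=\alpha_q$ for $q>p$ and
$\beta_q<\alpha_q$ for $q=p$.
\item At a position of priority $p$, if each $k(b)$ has depth $\sigma\dn p$,
then $\con(s,k)$ has depth~$\sigma$.
\item The terms $\var\,x$ and $\val\,v$ have depth $\infty$.
\item Suppose that $t$ has a $g$-evaluation, and that whenever $t\Downarrow h$
there is a term $u$ of depth $\sigma$ with $u\Downarrow h$. Then $t$ has
depth~$\sigma$.
\item If $t$ has depth $\infty$, then every term reachable from $t$ has a
$g$-evaluation and is accessible for every~$\prec_q$.
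\end{enumerate}
\end{lem}
\begin{proof}\leavevmode
\begin{enumerate}
\item This follows from Lemma~\ref{lem:within}.
\item Let $\alpha_q$ be the tree whose children are the $h_q(t')$, one for each
path within $\xi$ that witnesses $t'\prec_q t$. These $t'$ are accessible by
hypothesis.
\item Putting the given edge in front of a path within $\xi\dn p$ gives a path
within~$\xi$. So $t'$ has depth $\xi\dn p$. If $q>p$, a path witnessing
$t''\prec_q t'$ extends to one witnessing $t''\prec_q t$, and we can take
$\beta_q=\alpha_q$. If $q=p$, the edge itself is a path within $\xi$ witnessing
$t'\prec_q t$, and we take $\beta_q=h_q(t')$. For $q<p$, use~(2).
\item The term has the single evaluation $(s,k)$, which is a $g$-evaluation. A
non-empty path within $\sigma$ continues from some $k(b)$ within $\sigma\dn p$.
It only remains to show that $k(b)$ is $\prec_p$-accessible when $p$ is odd. A
path witnessing $t'\prec_p k(b)$ has no priority above~$p$, so it is within
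$\sigma\dn p$, whose lower components are~$\infty$. It ends with priority $p$,
so $t'$ is accessible. Hence $k(b)$ is accessible.
\item The paths from these terms are the paths of $X$ and of $T$, which are
winning.
\item A non-empty path from $t$ gives a path from some such $u$, with the same
priorities and the same end.
\item All paths are within $\infty$. If $t'$ is reachable and $t''\prec_q t'$,
then $t''$ is the end of a path from $t$ whose last priority is~$q$. So $t''$ is
accessible, and therefore $t'$ is. \qedhere
\end{enumerate}
\end{proof}

\subsection{Sized Calls Are Total}

Write $\rhd^+$ for the transitive closure of~$\rhd$. A call $c'$ is
\emph{below} a state $w$ if $w\rhd^+(c',\sigma',\alpha')$ for all $\sigma'$
and~$\alpha'$. The oracle \emph{covers} $w$ if $D(c')$ is inhabited for every
$c'$ below~$w$. If it covers $w$ and $w\rhd w'$, then it covers~$w'$.

\begin{prop}\label{prop:red}
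If $g$ covers $w=(c,\sigma,\alpha)$ and $\theta$ fits $\Gamma_w$, then
$\call(c,\theta)$ has depth~$\sigma$.
\end{prop}
\begin{proof}
We use well-founded induction on~$w$. Numbers in parentheses refer to
Lemma~\ref{lem:depth}. We first prove the following claim, by induction on the
derivation.
\begin{quote}
If $\Gamma\vdash_w M:\sigma'$ and $\varphi$ fits $\Gamma$, then $M[\varphi]$ has
depth~$\sigma'$.
\end{quote}
For $\var$ use~(1), for $\val$ use~(1) and~(5), and for $\con$ use~(1) and~(4).

Let $M=\call(c',\theta')$. By the inner induction hypothesis and~(1), each
$\theta'(x)[\varphi]$ has depth $\dem(c',\sigma',x)$. If $\theta'(x)=\var\,y$,
put $\alpha'_x=\alpha_y$. The premise for $x$ says that every budget
$\le\dem(c',\sigma',x)$ is $\le\xi_y$, so by~(1) the term $\varphi(y)$ fits
$(\dem(c',\sigma',x),\alpha'_x)$. If $\theta'(x)$ is not a variable, take
$\alpha'_x$ from~(2). This $\alpha'$ is compatible, so $w\rhd w'$ for
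$w'=(c',\sigma',\alpha')$. The oracle covers $w'$, and the arguments fit
$\Gamma_{w'}$. The outer induction hypothesis proves the claim.

We now look at the body of $c$ and check the hypotheses of~(6). Note that a term
whose depth has no negative component has a $g$-evaluation, because of the empty
path.
\begin{itemize}
\item[(a)] By the claim, $M[\theta]$ has depth~$\sigma$. It has the same
evaluations and $g$-evaluations as $\call(c,\theta)$.
\item[(b)] Let $\theta(x)\Downarrow(s,k)$ be any evaluation. By~(3), $(\theta,k)$
fits one of the contexts in Definition~\ref{def:sized}(b). By the claim,
$N(s)[\theta,k]$ has depth~$\sigma$. Every evaluation of the call comes from
such a term. Moreover $\theta(x)$ has a $g$-evaluation, and so does the
corresponding $N(s)[\theta,k]$. Together they give a $g$-evaluation of the call.
\item[(c)] By the claim, $N(r)[\theta]$ has depth $\sigma$ for every~$r$. Every
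evaluation of the call comes from such a term. Each $c_z$ is below $w$, so the
oracle provides an~$r$. A $g$-evaluation of $N(r)[\theta]$ for this $r$ gives
one of the call. \qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:total}\leavevmode
\begin{enumerate}
\item If $g$ covers all the states $(c,\sigma,\alpha)$ of a call $c$, and each
$\theta(x)$ has depth $\infty$, then $\call(c,\theta)$ has depth~$\infty$.
\item If $f$ is an algebra, then $\Downarrow_f$ makes $\Tm(X)$ a winning
coalgebra.
\end{enumerate}
\end{cor}
\begin{proof}
For each budget $\sigma$, Lemma~\ref{lem:depth}(1,2) gives an $\alpha$ such that
$\theta$ fits $\Gamma_{(c,\sigma,\alpha)}$. Proposition~\ref{prop:red} and
Lemma~\ref{lem:depth}(1) then prove the first point.

An algebra covers all states. By induction on terms, using the first point and
Lemma~\ref{lem:depth}(1,4,5), every term has depth~$\infty$. By
Lemma~\ref{lem:depth}(7), every term has an $f$-evaluation and is accessible.
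The edges of the resulting coalgebra are edges of the graph of $\Downarrow$, so
it is winning.
\end{proof}

\subsection{From Evaluation to Solutions}

For an algebra $f$, let $\run_f:\Tm(\emptyset)\to T$ be the morphism given by
Corollary~\ref{cor:total} and Lemma~\ref{lem:T}. As $\Downarrow_f$ is
deterministic,
\begin{equation}\label{eq:run}
 t\Downarrow_f(s,k)\qquad\text{implies}\qquad\run_f(t)=\inn(s,\run_f\circ k).
\end{equation}
The next lemma says that a suspended argument can be replaced by its value.

\begin{lem}\label{lem:comp}
We have $\run_f(\val\,v)=v$ and
\[
 \run_f\big(\call(c,\theta)\big)=\run_f\big(\call(c,\val\circ\run_f\circ\theta)\big).
\]
\end{lem}
\begin{proof}
By~\eqref{eq:run}, $\run_f\circ\val$ is a morphism from $T$ to $T$, so it is the
identity.

Let $X$ be the winning coalgebra $\Tm(\emptyset)$. By
Corollary~\ref{cor:total}, $\Tm(X)$ is also a coalgebra. Consider the
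substitutions $\varphi_1=\id$ and $\varphi_2=\val\circ\run_f$, from $X$ to
$\Tm(\emptyset)$. If $x$ unfolds to $(s,k)$, then
$\varphi_n(x)\Downarrow_f(s,\varphi_n\circ k)$ for $n=1,2$. By induction on
derivations, it follows that
\[
 u\Downarrow_f(s,k)\text{ in }\Tm(X)\qquad\text{implies}\qquad
 u[\varphi_n]\Downarrow_f\big(s,\lambda b.\,k(b)[\varphi_n]\big).
\]
The rules for calls only need $M[\theta][\varphi_n]=M[\theta[\varphi_n]]$, and
the fact that the $r$ of rule~(c) does not depend on~$\theta$.

By~\eqref{eq:run}, both maps $u\mapsto\run_f(u[\varphi_n])$ are morphisms from
$\Tm(X)$ to~$T$. They are equal by Lemma~\ref{lem:T}(2). Apply them to
$u=\call(c,\var\circ\theta)$.
\end{proof}

\begin{lem}\label{lem:char}
An algebra $f$ is a solution if and only if, for all $c$ and $\rho$,
\begin{equation}\label{eq:fix}
 f(c)(\rho)=\run_f\big(\call(c,\val\circ\rho)\big).
\end{equation}
\end{lem}
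\begin{proof}
Suppose that \eqref{eq:fix} holds. By induction on $t$, using \eqref{eq:run} and
Lemma~\ref{lem:comp}, we get $\run_f(t)=\Sem t_f$ for every closed term~$t$.
According to the body of $c$, let $t'$ be
\[
 M[\val\circ\rho],\qquad N(s)[\val\circ\rho,\val\circ k]\qquad\text{or}\qquad
 N(r)[\val\circ\rho],
\]
with $s$, $k$ and $r$ as in Definition~\ref{def:def}. The $f$-evaluation of $t'$
is also that of $\call(c,\val\circ\rho)$. Hence
$f(c)(\rho)=\run_f(t')=\Sem{t'}_f$, which is the required equation.

Conversely, let $f$ be a solution. We show by induction on derivations that
$t\Downarrow_f(s,k)$ implies $\Sem t_f=\inn(s,\lambda b.\Sem{k(b)}_f)$. This is
immediate for $\val$ and $\con$. For $t=\call(c,\theta)$, it suffices to check
that $\Sem t_f=\Sem{t'}_f$, where $t'$ is the term evaluated in the last premise.
In cases (a) and~(c), this is the equation for $c$ at
$\rho=\lambda x.\Sem{\theta(x)}_f$. In case~(b) it is again that equation, once
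the induction hypothesis for the first premise has identified $\out(\rho(x))$.
So $\Sem{-}_f$ is a morphism. It is equal to $\run_f$, which
gives~\eqref{eq:fix}.
\end{proof}

Equation~\eqref{eq:fix} is still circular, because $\run_f$ uses $f$ as an
oracle. We now show that it only does so on smaller calls.

\begin{thm}\label{thm:solve}
A definition that is sized by a well-founded relation has a solution, and any
two of its solutions are equal.
\end{thm}
\begin{proof}
Write $c'\sqsubset c$ if $c'$ is below some state $(c,\sigma,\alpha)$. This
relation is well-founded. To see it, we prove by induction on $w$, along
$\rhd^+$, that every $c'$ below $w$ is accessible. Let $c''\sqsubset c'$, so that
$c''$ is below some $w'=(c',\sigma',\alpha')$. Since $c'$ is below $w$, we have
$w\rhd^+w'$, and $c''$ is accessible by the induction hypothesis. So $c'$ is
accessible. All the predecessors of any call are therefore accessible.

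Fix $c$ and an oracle $g$ with $D(c')=(c'\sqsubset c)$. It covers all the states
of~$c$. For $\rho:L(c)\to T$, the closed term $t_0=\call(c,\val\circ\rho)$ has
depth $\infty$ by Corollary~\ref{cor:total}. Let $R$ be the small family of
pairs $(t,\pi)$, where $\pi$ is a path from $t_0$ to~$t$. By
Lemma~\ref{lem:depth}(7), each such pair comes with a $g$-evaluation
$t\Downarrow_g(s,k)$. We let $(t,\pi)$ unfold to the shape $s$ and the terms
$k(b)$, each with the extended path. By the same lemma, this coalgebra is
winning. Define $\Phi(c,g)(\rho)$ as the image of $t_0$, with the empty path,
under the morphism $R\to T$.

Suppose now that $g$ is the restriction $f|_c$ of an algebra~$f$. Then every
$g$-evaluation is an $f$-evaluation. By~\eqref{eq:run},
$(t,\pi)\mapsto\run_f(t)$ is a morphism from $R$ to~$T$, and therefore
\[
 \Phi(c,f|_c)(\rho)=\run_f\big(\call(c,\val\circ\rho)\big).
\]
By Lemma~\ref{lem:char}, $f$ is a solution if and only if $f(c)=\Phi(c,f|_c)$
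for all~$c$. Such an $f$ exists by recursion along $\sqsubset$, and any two are
equal by induction along~$\sqsubset$.
\end{proof}

Uniqueness makes the theorem modular. If \texttt{add} has already been defined,
we can put its equations in the block of \texttt{fib}, and the resulting
solution agrees with the earlier \texttt{add}.

\section{The Size-Change Principle}\label{sec:scp}

\subsection{The Size-Change Principle}

We replace Ramsey's theorem by the following lemma. It is the theorem of
Podelski and Rybalchenko~\cite{PR}, and constructive proofs are
known~\cite{VCW,BS}. We include one, based on the Erd\H os trees of~\cite{BS},
to make clear that it applies to families of types.

\begin{lem}\label{lem:ramsey}
A transitive relation $R$ that is contained in a finite union of well-founded
relations $R_1,\dots,R_n$ is well-founded.
\end{lem}
\begin{proof}
Call a subfamily \emph{good} if the restriction of $R$ to it is well-founded.

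We first show that a finite union $Y$ of good families $Y_l$ is good. Consider
vectors $y$ whose coordinate $y_l$ is an element of $Y_l$ or a new top element.
They are well-founded for the product relation. We show by induction on $y$ that
every $w$ in $Y$ that is $R$-below all coordinates of $y$ is accessible in~$Y$.
Let $w$ be in $Y_l$. Replacing $y_l$ by $w$ gives a smaller vector. By
transitivity, each predecessor of $w$ in $Y$ is below all coordinates of that
vector, so it is accessible. Hence $w$ is accessible. Taking the top vector
shows that $Y$ is good.

Now consider vectors $z$ of length $n$, whose coordinate $z_l$ is an arbitrary
element or a top element and is ordered by~$R_l$. Let $Y_z$ be the family of
elements that are $R_l$-below $z_l$ for every~$l$. We show by induction on $z$
that $Y_z$ is good. Let $w$ be in $Y_z$, and let $Y'$ be the family of its
predecessors in~$Y_z$. Each element of $Y'$ is $R_l$-below $w$ for some $l$, and
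so belongs to $Y_{z[l\mapsto w]}$. These $n$ families are good by the induction
hypothesis, so $Y'$ is good. By transitivity, $Y'$ is downward closed in~$Y_z$.
Its elements are thus accessible in $Y_z$, and so is~$w$. Taking the top vector
proves the lemma.
\end{proof}

\begin{defi}
A \emph{call-graph} $G$ has a finite set of \emph{names}, each with a finite set
of \emph{parameters}, and a finite set of \emph{arcs}. An arc $a$ goes from one
name to another. It gives a \emph{weight} $a(m,m')\in\Z\cup\{\infty\}$ to each
parameter $m$ of its source and $m'$ of its target.

An \emph{interpretation} of $G$ gives each state $w$ a name and, for each
parameter $m$ of that name, a height $m(w)$. We write $w\rhd_a w'$ if the names
of $w$ and $w'$ are the source and target of $a$, and
\[
 m'(w')\le m(w)+a(m,m')\qquad\text{whenever }a(m,m')\ne\infty.
\]
The relation $\rhd_G$ is the union of the $\rhd_a$ for $a$ in~$G$.
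\end{defi}

The usual parameters are the components $\sigma_e$ of the budget, the heights
$\alpha_{x,q}$ of lazy arguments, and the heights $h_q$ of strict arguments or of
their fields. Weights of this kind were studied by Ben-Amram~\cite{BA}.

Fix a bound $B\ge1$. The composition $a\diamond a'$ of two consecutive arcs has
weights
\[
 \min_{m'}\big(a(m,m')+a'(m',m'')\big),
\]
where results below $-B$ are replaced by $-B$ and results above $B$
by~$\infty$. Both replacements weaken the constraints, so $w\rhd_a w'\rhd_{a'}w''$
implies $w\rhd_{a\diamond a'}w''$. Let $G^*$ be the least set of arcs that
contains those of $G$ and is closed under $a\mapsto a\diamond a'$ for $a'$
in~$G$. It is finite and computable.

\begin{defi}
$G$ \emph{passes the size-change test} if every loop $a$ of $G^*$ has a negative
cycle. This is a sequence of parameters $m_0,\dots,m_n=m_0$ with
$\sum_{l<n}a(m_l,m_{l+1})<0$.\footnote{Looking for cycles in all loops, as
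in~\cite{CLS}, avoids idempotents and the non-associativity of~$\diamond$. The
cycle matters. The branch in the second condition of the main theorem
of~\cite{HyvS} must likewise be understood as returning to the place it starts
from. Otherwise
\texttt{f \{Fst=x; Snd=Succ y\} = f \{Fst=y; Snd=Succ y\}} would be accepted.}
\end{defi}

\begin{thm}[size-change principle]\label{thm:main}
Let $G$ be a call-graph that passes the size-change test. Every definition that
is sized by $\rhd_G$, for some interpretation of $G$, has a solution, and any two
of its solutions are equal.
\end{thm}
\begin{proof}
By induction on the length of a chain, $\rhd_G^+$ is contained in the union of
the $\rhd_a$ for $a$ in~$G^*$. We check that each of these is well-founded. If
$a$ is not a loop, then $\rhd_a$ has no chain of two steps. If $a$ is a loop with
a negative cycle of length $n$, then $m_0$ strictly decreases along every chain
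of $n$ steps. So the $n$th power of $\rhd_a$ is well-founded, and therefore so
is~$\rhd_a$. By Lemma~\ref{lem:ramsey}, $\rhd_G$ is well-founded, and
Theorem~\ref{thm:solve} applies.
\end{proof}

All the proofs above were carried out inside the ambient theory. Their result is
a term, which takes a definition with its sizing proof and returns the solution.

\begin{cor}\label{cor:cons}
Extend the ambient theory by any sequence of definitions that satisfy the
hypotheses of Theorem~\ref{thm:main}, each as a new constant with its equations.
If the equations are identities, the extension is conservative. If they are
judgemental equalities, the extension can be interpreted in the extensional
version of the ambient theory.
\end{cor}
\begin{proof}
Replace each constant, in order, by the solution. In the second case, its
equations become judgemental by equality reflection.
\end{proof}

For the original size-change graphs, which only record ``smaller'' and ``not
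larger'', there is nothing between admissibility and inconsistency. The argument
is the completeness argument of~\cite{LJB}.

\begin{prop}
Let $G$ have weights in $\{-1,0,\infty\}$. If $G$ fails the test, then some
definition sized by $\rhd_G$ provably has no solution.
\end{prop}
\begin{proof}
Take a cycle of arcs $a_0,\dots,a_{n-1}$ of $G$ whose composition has no negative
cycle. No finite weight is positive, so the bound $B$ does not affect which
weights are negative. Consider the weighted graph whose vertices are the pairs
$(l,m)$, with $l$ taken modulo $n$ and $m$ a parameter of the source of~$a_l$,
and whose edges are the finite weights of the~$a_l$. It has no negative cycle
either. Its difference constraints thus have a solution in~$\N$.

Take the game with one position and no shape, so that $T$ is empty. Take calls
$c_0,\dots,c_{n-1}$ without lazy parameters. The body of $c_l$ is a let that
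calls $c_{l+1}$ and eliminates its result. Give the states of $c_l$ the source of
$a_l$ as name, and the numbers found above as parameters. This definition is
sized by $\rhd_G$, and a solution would be an element of~$T$.
\end{proof}

\subsection{Examples}

We omit the auxiliary names needed for successive cases.

Streams of numbers form a single position of priority $0$, with shapes $\N$ and
one branch. A budget is a number~$\sigma$. We let \texttt{add} demand $\sigma$ of
both arguments and \texttt{tail} demand $\sigma+1$. Both bodies are sized, and
\texttt{add} calls itself with a budget at most $\sigma-1$. In \texttt{fib}, the
two guards leave at most $\sigma-2$ for the call to \texttt{add}. The two
recursive calls then have budgets at most $\sigma-2$ and $\sigma-1$. All loops
are negative, and the block is accepted. With only one guard, the second call
would have weight $0$ and the block would be rejected, as it should be.

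For \texttt{filter}, give \texttt{often} priority $2$, \texttt{soon} priority $1$
and the result stream priority~$0$. The parameters are $\sigma_0$ and the height
$h_1$ of the proof argument. The first clause gives weight $-1$ to $\sigma_0$ and
says nothing about $h_1$, because it crosses an edge of priority~$2$. The second
gives weight $0$ to $\sigma_0$ and, by Lemma~\ref{lem:height}, weight $-1$
to~$h_1$. A loop that uses the first clause decreases $\sigma_0$, and any other
loop decreases~$h_1$.

For \texttt{big}, trees have priority $2$ and lists have priority~$1$. Both
\texttt{inc} and \texttt{incs} demand $\sigma_2$ at priority $2$ and $\infty$ at
priority~$0$. The arc from \texttt{inc} to \texttt{incs} has weight $-1$ on
$\sigma_2$, and the arc back has weight~$0$. The loop on \texttt{incs} has weight
$0$ on $\sigma_2$ and $-1$ on the height of its lazy list. Both loops on
\texttt{big} have weight $-1$ on~$\sigma_2$. The block is accepted.

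Finally, here is the counterexample of Altenkirch and Danielsson~\cite{AD}, in
the form given in~\cite{HyvS}.
{\small\begin{alltt}
  data stree where Node : stream(stree) -> stree
  val bad = \{ Head = Node bad ; Tail = bad \}
\end{alltt}}\noindentThe type \texttt{stree} has priority $1$ and its streams have priority~$0$. The
first recursive call is under \texttt{Node}, so its budget is only bounded by
$\sigma\dn0\dn1$, which is~$\infty$. This loop has no negative cycle, and the
definition is rejected.

\subsection{Implementing the Totality Checker}

Consider a source program with finitely many clauses, in which the priority of
each subterm is known from its type. Suppose that each lazy parameter carries a
demand whose components are $\infty$ or of the form $\sigma_e+a$. The rules of
Definition~\ref{def:rules} are syntax directed, and the checker can proceed as
follows.
\begin{enumerate}
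\item Traverse each right-hand side, keeping an upper bound on the current
budget. A constructor applies $\dn p$ to the bound, and an argument of a call
applies the demand of the callee. The bound keeps the same form as the demands.
\item At a lazy variable, check that the bound is at most the depth of the
variable. At a case, check that this depth has no negative offset.
\item At each call, produce an arc. The weights for budgets are read from the
bound. Those for lazy variables come from Definition~\ref{def:sized}(b), and
those for strict arguments come from Lemma~\ref{lem:height}.
\item Compute $G^*$ and look for negative cycles.
\end{enumerate}
Steps 1--3 assemble a proof that the definition is sized by~$\rhd_G$. Step~4 is a
closed computation, so the kernel can check the resulting term without trusting
the checker.

Each weight is justified by a typed inequality between heights. This excludes
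the conflicts between termination checking and univalence discussed
in~\cite{CDP}. It also lets the user add weights by proving lemmas, for instance
that some library function does not increase heights.

\section*{Concluding Remarks}

\subsubsection*{Complexity}

The test contains the original size-change problem, so it is
PSPACE-hard~\cite{LJB}, and $G^*$ can be exponentially large. The construction of
the solution does not depend on how well-foundedness was established. A cheaper
or stronger test can be substituted through Theorem~\ref{thm:solve}.

\subsubsection*{Choosing the demands}

Demands are annotations, and we have not studied their inference. The demand
$\infty$ treats a function as a black box, as in~\cite{HyvS}. Finite demands are
only needed for functions that are applied to guarded calls.

Hyvernat's checker also remembers the constructors of arguments up to a fixed
depth. A similar effect is obtained here by taking heights of fields as
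parameters and by recording constructors in the names of states. We do not claim
a formal inclusion between the two checkers.

\subsubsection*{What remains for Agda}

Corollary~\ref{cor:cons} gives consistency of the judgemental equations relative
to extensional type theory. It does not give normalization of open terms, which
depends on a policy for unfolding definitions. Mutual blocks whose types mention
the functions being defined, and recursion on higher inductive types, are also
outside the present proof. The proofs have not been mechanized.

\appendix

\section{Values Form the Nested Fixed Point}\label{app:nested}

We prove Proposition~\ref{prop:nested}. Here ``initial'' and ``final'' mean that
the required morphisms exist and that any two of them are equal. This determines
the carrier up to equivalence.

Let $\mathcal G$ be the game. For a small family $X$, let $\mathcal G/X$ be the
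game obtained by changing each position $i$ of priority $d$: its shapes become
$F(X)(i)$, it has no branches, and its priority becomes~$0$. Write $H(X)$ for the
values of $\mathcal G/X$. If $d=0$, then $H(X)\simeq F(X)$. If $d>0$, then
$\mathcal G/X$ has priorities below $d$, and by induction $H(X)$ is the nested
fixed point in $X_{d-1},\dots,X_0$ with $X_d=X$. It thus suffices to show that
$T$ is the initial $H$-algebra when $d$ is odd, and the final $H$-coalgebra when
$d$ is even. We use Lemma~\ref{lem:T} for all these games.

Given $h:X\to Y$, we turn $H(X)$ into a winning $\mathcal G/Y$-coalgebra by
applying $F(h)$ at the positions of priority~$d$. Its morphism to $H(Y)$ is
$H(h)$, and uniqueness of morphisms makes $H$ a functor. Likewise, $T$ is a
winning $\mathcal G/T$-coalgebra, which gives a map $\cut:T\to H(T)$.

Given $\gamma:Y\to H(Y)$, let $H_\gamma$ be the $\mathcal G$-coalgebra on $H(Y)$
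whose structure map is $F(\gamma)\circ\out$ at positions of priority $d$, and
$\out$ elsewhere. Its edges of priority below $d$ are those of $H(Y)$, so
$\prec_q$ is well-founded on it for every odd $q<d$. For any morphism
$e:H_\gamma\to T$, we have
\begin{equation}\label{eq:cut}
 \cut\circ e=H(e\circ\gamma).
\end{equation}
Indeed, both sides are $\mathcal G/T$-morphisms from $H(Y)$, equipped with
$F(e\circ\gamma)\circ\out$ at priority~$d$.

\subsubsection*{The map $\cut$ is an equivalence}

It is a $\mathcal G$-morphism from $T$ to $H_\cut$. If $d$ is odd, the elements
of its image are $\prec_d$-accessible, and every $\prec_d$-predecessor of a
vertex of $H_\cut$ is in that image. So $H_\cut$ is winning for both parities of
$d$, and it has a morphism $e$ to~$T$. By uniqueness $e\circ\cut=\id$, and
by~\eqref{eq:cut} $\cut\circ e=\id$.

\subsubsection*{Even $d$}

For every $\gamma:Y\to H(Y)$, the coalgebra $H_\gamma$ is winning. Let $e$ be its
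morphism to $T$, and put $h=e\circ\gamma$. By~\eqref{eq:cut},
$\cut\circ h=H(h)\circ\gamma$. Suppose that $h'$ satisfies the same equation.
Then $H(h')$ is a $\mathcal G$-morphism from $H_\gamma$ to $H_\cut$, so
$\cut^{-1}\circ H(h')=e$. Hence
$h'=\cut^{-1}\circ H(h')\circ\gamma=h$, and $(T,\cut)$ is final.

\subsubsection*{Odd $d$}

Given $a:H(Y)\to Y$, we must solve $h=a\circ H(h)\circ\cut$. Fix a value~$v$, and
consider the paths from $v$ whose edges all have priority below~$d$. They form a
winning $\mathcal G/Y$-coalgebra, if we apply $h$ to the children whenever such a
path ends at a position of priority~$d$. These children are
$\prec_d$-predecessors of~$v$. By uniqueness of morphisms, $H(h)(\cut(v))$ is the
image in $H(Y)$ of the empty path. The equation therefore defines $h(v)$ from the
restriction of $h$ to the $\prec_d$-predecessors of~$v$. By well-founded recursion
and induction it has exactly one solution, and $(T,\cut^{-1})$ is initial.
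\qed

\end{document}
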